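# Edgeworth expansions of every order for the discretization error of Itô integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized Riemann-sum error of an Itô integral has a mixed normal limit. Alòs and Fukasawa computed the first correction to this limit for smooth test functions. We prove an expansion to every order, in any dimension and without a Markov assumption, and compute its coefficients by an explicit recursion. If the limiting variance has all negative moments, the expansion holds in weighted total variation. We also prove the Alòs–Fukasawa formula under weaker hypotheses, and show that its remainder cannot be improved under theirs.

## 1. Results

### 1.1 Setting and previous work

Let $W$ be a $d$-dimensional Brownian motion. We work on the product of Wiener space and an auxiliary space carrying $\mathcal F_0$. Put $\mathcal F_t=\mathcal F_0\vee\sigma(W_s:s\le t)$ and $E_t=E[\,\cdot\mid\mathcal F_t]$. The Malliavin derivative $D$, its adjoint $\delta$, and the spaces $\mathbb D^{k,p}$, $\mathbb D^\infty$ refer to $W$; see [9]. Consider $\mathbb R^m$-valued Itô processes
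$$dX=\Xi\,dt+\Gamma\,dW,\qquad dY=\Theta\,dt+\Sigma\,dW .$$
Put $\varepsilon=n^{-1/2}$, $\eta(t)=\lfloor nt\rfloor/n$ and
$$\tau_t=n(t-\eta(t)),\qquad x_t=\frac{X_t-X_{\eta(t)}}{\varepsilon},\qquad \xi_t=\frac{W_t-W_{\eta(t)}}{\varepsilon},\qquad Z_t=\int_0^t x_s\cdot dY_s .$$
The normalized error is $Z^n=Z_T$. We take $T=1$ except in Theorem 3. Using the Frobenius norm, set
$$\kappa=\Sigma^\top\Gamma,\qquad v=\tfrac12|\kappa|^2,\qquad V_t=\int_t^Tv_s\,ds,\qquad V=V_0 .$$
Let $\zeta$ be an independent standard normal variable and $\phi(\cdot,y)$ the $N(0,y)$ density. The following results are known.

* $Z_t\to\sqrt{V-V_t}\,\zeta$ stably when the coefficients are continuous (Rootzén [13]; Jacod–Protter [7, §5]).
* For $d=m=1$ and $f\in C_b^\infty$, Alòs and Fukasawa [1] found the $n^{-1/2}$ term of $Ef(Z^n)$, with remainder $o(n^{-1/2})$.
* Yoshida's theory for mixed normal limits [15] and its developments [10, 11, 12, 16] allow measurable $f$ and reference variables, under nondegeneracy conditions. They also give one correction term.
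* Tudor and Yoshida [14] obtained expansions of arbitrary order for Wiener functionals whose limit is normal with deterministic covariance. Fukasawa [5] recently gave first-order martingale expansions under minimal conditions, again around a normal limit.

To my knowledge, even the $n^{-1}$ term was unknown for the present problem, where the variance is random and depends on $W$.

### 1.2 The smoothness assumption

For $s\le t$ let $I^0=t-s$, $I^i=W^i_t-W^i_s$ and $I^{ij}=\int_s^t(W^i_r-W^i_s)\,dW^j_r$. The letter $\alpha$ runs over these indices. Unless stated otherwise, $O(\cdot)$ for random variables means a bound in every $L^p$, $p<\infty$, uniform in $n$ and in the time variables.

A *field of order* $k\ge0$ is a map $F$ from the simplex $\{0=t_0\le t_1\le\dots\le t_k\le t_{k+1}=1\}$ to $\mathbb D^\infty$ with $F=O(1)$. A collection $\mathcal C$ of fields is *admissible* if each $F\in\mathcal C$ of order $k$ has two properties.

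**(a)** For each $1\le j\le k$ there are fields $F_\alpha\in\mathcal C$ of order $k$ such that, if $\mathbf t'$ is obtained from $\mathbf t$ by increasing $t_j$ from $s$ to $t$, then
$$F(\mathbf t')-F(\mathbf t)=\sum_\alpha F_\alpha(\mathbf t)I^\alpha+O((t-s)^{3/2}).$$

**(b)** For each $0\le j\le k$ and $i\le d$ there is $G\in\mathcal C$ of order $k+1$ with $D^i_rF(\mathbf t)=G(t_1,\dots,t_j,r,t_{j+1},\dots,t_k)$ for a.e. $r\in(t_j,t_{j+1})$.

A field is *smooth* if it belongs to an admissible collection. Smooth fields of orders 0 and 1 are called smooth variables and smooth processes. They need not be adapted. Property (a) is an $L^p$ version of Gubinelli's notion of a controlled path [6].

**Assumption (S).** The entries of $\Xi,\Theta,\Gamma,\Sigma$ are smooth processes.

Lemma 2 shows that (S) covers smooth functions of possibly degenerate diffusions and of Gaussian Volterra processes with smooth kernels. It includes the example $X=g_X(t,W)$, $Y=g_Y(t,W)$ of [1, Remark 3.1].

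### 1.3 New results

Let $R$ be a vector of $q\ge0$ smooth variables. For $f$ on $\mathbb R^{1+q}$ put $\|f\|_{M,\gamma}=\max_{|a|\le M}\sup_y(1+|y|)^{-\gamma}|\partial^af(y)|$.

**Theorem 1 (every order).** Assume (S). The recursion (6) below defines polynomials $A_k(\lambda,\mu)$ on $\mathbb R\times\mathbb R^q$, whose coefficients are smooth variables independent of $n$, with
$$A_0=1,\qquad\deg A_k\le5k,\qquad A_k(-\lambda,\mu)=(-1)^kA_k(\lambda,\mu).$$
For all $N,\gamma\ge0$ there is $C$ such that, for all $n$ and all $f\in C^M$, where $M=5N+q+21$,
$$\Big|Ef(Z^n,R)-\sum_{k=0}^Nn^{-k/2}E\big[(A_k(\partial_z,\partial_r)f)(\sqrt V\zeta,R)\big]\Big|\le C\|f\|_{M,\gamma}\,n^{-(N+1)/2}.\tag{1}$$

No nondegeneracy is needed here. Section 3.3 gives $A_1$ in every dimension and $A_2$ in dimension one.

**Theorem 2 (measurable test functions).** Assume (S) and $EV^{-p}<\infty$ for all $p$. Let $\mathcal Z_n$ be one of:

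1. $Z^n$;
2. $(Z^n,R)$, where the determinant of the Malliavin matrix $\gamma_R$ of $R$ has all negative moments;
3. $Z^n/\sqrt V$.

There are Schwartz functions $p_k$ such that, for all $N$ and $\gamma$,
$$\sup_{|f(y)|\le(1+|y|)^\gamma}\Big|Ef(\mathcal Z_n)-\sum_{k=0}^Nn^{-k/2}\int fp_k\Big|=O(n^{-(N+1)/2}),\tag{2}$$
the supremum being over Borel functions.

More precisely, the law of $\mathcal Z_n$ is a sum $h_n(y)\,dy+\nu_n$ of nonnegative measures. Here $\int(1+|y|)^\gamma d\nu_n=O(n^{-K})$ for all $\gamma,K$, and $h_n-\sum_{k\le N}n^{-k/2}p_k=O(n^{-(N+1)/2})$ in every Schwartz seminorm.

In case 1, $p_k(z)=E[A_k(-\partial_z)\phi(z,V)]$. In case 3, $p_k$ is $\phi(\cdot,1)$ times a polynomial. In both cases $p_k$ has the parity of $k$.

Thus $\sqrt n\,d_{TV}(Z^n,\sqrt V\zeta)\to\frac12\|p_1\|_{L^1}$. By parity, $\mathbb P(|Z^n|\le z)$ and all absolute moments of $Z^n$ have complete expansions in powers of $1/n$.

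The condition on $V$ is necessary for case 1 as stated, because $\int|u|^j\hat p_0(u)\,du$ is a constant times $EV^{-(j+1)/2}$. It holds as soon as $v_0\ge c>0$ at the single time $0$. Indeed, for small $y$, the event $V<y$ forces $\int_0^{2y/c}|v_s-v_0|\,ds>y$, and this integral is $O(y^{3/2})$.

Assumption (S) asks for more regularity than hypotheses (H1)–(H3) of [1]. The next theorem shows that first order needs less than (H1)–(H3), and that any better remainder needs more.

For this theorem let $d=m=1$ and let $T$ be arbitrary. As in [1], the coefficients are continuous, $d\Gamma=\check\Gamma dt+\hat\Gamma dW$ and $d(\Sigma^2)=\check\Sigma dt+\hat\Sigma dW$. Assume the following for all $p<\infty$.

* **(W1)** $\Gamma_0,\Sigma_0\in L^p$ and $\Xi,\Theta,\check\Gamma,\hat\Gamma,\check\Sigma,\hat\Sigma\in L^2([0,T];L^p(\Omega))$.
* **(W2)** $\Xi,\Theta,\hat\Gamma,\hat\Sigma$ are bounded in $L^4(\Omega)$ and continuous in $L^2(\Omega)$.
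* **(W3)** $\Theta,\Sigma\in L^2([0,T];\mathbb D^{1,p})$, and $V_t\in\mathbb D^{2,p}$ for each $t$. With $B_t=D_tV$, each $U\in\{\Theta,\Sigma,B\}$ has a trace $D^+U\in L^2([0,T]\times\Omega)$, meaning that
$$n\int_0^T\!\!\int_{\eta(t)}^tE|D_rU_t-D^+U_t|^2\,dr\,dt\to0 .$$

**Theorem 3 (first order).** (i) Under (W1)–(W3), for every $f\in C_b^5$,
$$Ef(Z^n)=Ef(\sqrt V\zeta)+n^{-1/2}E\big[(A_1(\partial_z)f)(\sqrt V\zeta)\big]+o(n^{-1/2}),$$
where
$$\begin{aligned}A_1(\lambda)=\int_0^T\Big\{&\frac\lambda2(\Xi\Theta+\Gamma D^+\Theta)+\frac{\lambda^3}4\big[(\Xi\Sigma+\Gamma\Theta+\Gamma D^+\Sigma)B+\kappa D^+B\big]\\&+\frac{\lambda^3}6\kappa^3+\frac{\lambda^5}8\kappa B^2\Big\}\,dt.\end{aligned}\tag{3}$$
(ii) For every positive sequence $b_n\to0$ there is a model satisfying (H1)–(H3) in which the remainder for $f=\sin$ is not $O(b_nn^{-1/2})$.

Part (i) contains the main theorem of [1]. Condition (W1) is (H1) with its four Malliavin derivatives removed, and (W2) is (H3). Condition (W3) follows from (H1), (H2) and the existence of the trace $(D^-)^2V$ that appears in the formula of [1]. By symmetry of $D^2V$, that trace equals $D^+B$.

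## 2. Calculus of smooth fields

A union of admissible collections is admissible, so the fields derived from a smooth field through (a) and (b) are smooth. Smooth fields are $\frac12$-Hölder in every $L^p$ by (a), and bounded in every $\mathbb D^{k,p}$ by (b). Hence they are continuous in every $\mathbb D^{k,p}$.

The coefficients in (a) are unique. Indeed, as $h\downarrow0$, the process $h^{-1/2}(W_{s+h\cdot}-W_s)$ converges stably to an independent Brownian motion, and the variables $I^\alpha$ over a unit interval are orthogonal.

**Lemma 1.** Smoothness is preserved by linear combinations and by:

1. monotone substitutions $F(t_{\pi(1)},\dots,t_{\pi(k)})$, where $\pi$ is nondecreasing and the endpoints $0,1$ are allowed as arguments;
2. products;
3. integration in one variable between its two neighbours.

*Proof.* Write $h=t-s$. We use $I^iI^j=I^{ij}+I^{ji}+\delta_{ij}I^0$.

(1) We show that linear combinations of substitutions form an admissible collection. Increasing one variable moves a block of adjacent arguments of $F$. Move them one at a time, starting from the last, and apply (a) each time. In the coefficients of $I^0$ and $I^{ij}$, replace the intermediate point by the initial point, at cost $O(h^{3/2})$. Expand the coefficients of $I^i$ once more by (a) and use the product identity. This gives (a). Each gap of the new field lies in a fixed gap of $F$, which gives (b).

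(2) Sums of products form an admissible collection. Multiplying two expansions gives (a). The Leibniz rule and (1) give (b).

(3) Let $G(a,b)=\int_a^bF(a,r,b)\,dr$, with other variables suppressed. When $b$ increases from $s$ to $t$, the increment is
$$\int_a^s[F(a,r,t)-F(a,r,s)]\,dr+hF(a,s,s)+O(h^{3/2}).$$
When $a$ increases from $s$ to $t$, it is
$$\int_t^b[F(t,r,b)-F(s,r,b)]\,dr-hF(s,s,b)+O(h^{3/2}).$$
Insert (a). In the second case, changing $\int_t^b$ to $\int_s^b$ in the resulting coefficients costs $O(h^{3/2})$. For the other variables, integrate (a) directly. For (b), differentiate under the integral, splitting it at the differentiation time if that time lies in $(a,b)$. So sums of smooth fields and such integrals form an admissible collection. ∎

In particular $v$, $(V_t)$, $V$ and $t\mapsto D_tV$ are smooth. If $F$ is a smooth process, so are $\int_t^1F_s\,ds$ and
$$D_i^+F_t=\lim_{r\uparrow t}D_r^iF_t,\qquad D_i^-F_t=\lim_{r\downarrow t}D_r^iF_t ,$$
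where the limits are taken along the continuous versions in (b).

**Lemma 2.** The following processes, and their terminal values, are smooth.

1. $g(S_t)$, where $dS=\sigma_0(S)dt+\sum_i\sigma_i(S)dW^i$ and $S_0$ is deterministic. The $\sigma_i$ are $C^\infty$ with bounded derivatives of all positive orders, and $g$ and all its derivatives grow at most polynomially.
2. $g(t,\int_0^tK(t,s)\,dW_s)$, where $K$ is a $C^\infty$ matrix kernel, and $g$ and all its derivatives grow at most exponentially.

*Proof.* In case 1, let $J$ be the Jacobian of the flow. Let $\mathcal A$ be the smallest algebra that contains all such $g(S)$ and the entries of $J^{\pm1}$, and is closed under Lebesgue and Itô integration. Its elements are bounded in $\mathbb D^\infty$ and are Itô processes with coefficients in $\mathcal A$.

For $a\in\mathcal A$ and $r\le t$, the derivative $D_r^ia_t$ is a finite sum of products $b_rc_t$ with $b,c\in\mathcal A$. This property survives products and integration, so it suffices to check the generators. For these it follows from $D_r^iS_t=J_tJ_r^{-1}\sigma_i(S_r)$, from $D(J^{-1})=-J^{-1}(DJ)J^{-1}$, and from variation of constants:
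$$J_t^{-1}D_r^iJ_t=J_r^{-1}\sigma_i'(S_r)J_r+\int_r^tJ_s^{-1}\Big(\sum_{j\ge0}N_j\,dW^j_s-\sum_{j\ge1}\sigma_j'(S_s)N_j\,ds\Big).$$
Here $W^0_s=s$ and $N_j=\sigma_j''(S_s)[D_r^iS_s]J_s$.

In case 2, let $\mathcal A$ consist of all processes of the stated form, with kernels of any size. These too are Itô processes with coefficients in $\mathcal A$, and $D_r\int_0^tK(t,s)\,dW_s=K(t,r)$ for $r<t$.

In both cases consider finite sums of fields $\varphi(\mathbf t)\prod_{j=1}^{k+1}a^j_{t_j}$, with $\varphi\in C^\infty$ deterministic and $a^j\in\mathcal A$. They satisfy (a) by the Itô–Taylor formula and (b) by the formulas above. ∎

Now let $\mathcal P$ be the space of polynomials in $(\lambda,\mu)$ whose coefficients are smooth processes. Put $\beta_i(t)=\frac12\lambda^2D^i_tV+\mu\cdot D_t^iR$. With $F_0,F_i$ the coefficients in (a), define operators on $\mathcal P$ by
$$\nabla_iF=D_i^+F+\beta_iF,\qquad HF=F_0+\sum_{i=1}^d(D_i^-+\beta_i)F_i .$$
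Note that $H1=0$ and $H\int_\cdot^1F_s\,ds=-F$.

For $\lambda=\mathrm iu$ and $\mu=\mathrm i\rho$ with $u,\rho$ real, put
$$\mathcal E_t=\exp(\tfrac12\lambda^2V_t+\mu\cdot R),\qquad [F]_t=E_t[\mathcal E_tF_t].$$
Then $|\mathcal E_t|\le1$, and $[cF]=c[F]$ for adapted $c$.

**Lemma 3.** For $F\in\mathcal P$, the process $[F]$ has a continuous version, and
$$d[F]=[HF-\tfrac12\lambda^2vF]\,dt+[\nabla F]\cdot dW .$$

*Proof.* Fix $u,\rho$ and let $h=t-s$. For a.e. $r\in(s,t)$ we have $D_r(\mathcal E_tF_t)=\mathcal E_r(\nabla F)_r+O(h^{1/2})$. The Clark–Ocone formula gives
$$[F]_t-E_s[F]_t=\int_s^t[\nabla F]_r\cdot dW_r+O(h).$$
Next,
$$\mathcal E_tF_t-\mathcal E_sF_s=\mathcal E_s\Big(\sum_\alpha F_\alpha(s)I^\alpha-\tfrac12\lambda^2v_sF_sh\Big)+O(h^{3/2}).$$
For $G=\mathcal E_sF_\alpha(s)$, duality gives
$$E_s[GI^i]=\int_s^tE_s[D^i_rG]\,dr,\qquad E_s[GI^{ij}]=\int_s^tE_s[(W_r^i-W_s^i)D_r^jG]\,dr=O(h^{3/2}).$$
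Therefore $E_s[F]_t-[F]_s=h[HF-\frac12\lambda^2vF]_s+O(h^{3/2})$.

Let $\Delta_{s,t}$ be the difference of the two sides of the claimed formula over $[s,t]$. It is additive and $\mathcal F_t$-measurable, with $\Delta_{s,t}=O(h)$ and $E_s\Delta_{s,t}=O(h^{3/2})$. Sum over a uniform partition of a fixed interval, of mesh $h$. The centered terms are orthogonal, so the sum is $O(h^{1/2})$ in $L^2$. Hence $\Delta=0$. ∎

## 3. Proof of Theorem 1

We adapt the corrector method of periodic homogenization [3], with $(\tau_t,x_t)$ as the fast variable. With this choice the generator has exactly three terms, and every cell problem has a polynomial solution.

### 3.1 The recursion

Define the vectors of operators $P=\Xi+\Gamma\nabla$ and $Q=\Theta+\Sigma\nabla$. On the space $\mathcal P[\tau,x]$ of polynomials in $(\tau,x)\in\mathbb R^{1+m}$, let $P,Q,H$ act on the coefficients. Set $\mathcal L=\frac12\operatorname{tr}(\Gamma\Gamma^\top\partial_x^2)$ and
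$$\begin{aligned}L_0&=\partial_\tau+\mathcal L,\\ L_1&=(P+\lambda\Gamma\Sigma^\top x)\cdot\partial_x,\\ L_2&=H+\lambda x\cdot Q+\tfrac12\lambda^2(|\Sigma^\top x|^2-v).\end{aligned}$$
For $U=\sum\tau^jx^aF_{ja}$ put $\widehat U_t=\sum\tau_t^jx_t^a[F_{ja}]_t$. Between grid points, $d\tau=\varepsilon^{-2}dt$, $dx=\varepsilon^{-1}dX$ and $dZ=x\cdot dY$. Itô's formula and Lemma 3 give there
$$d(e^{\lambda Z}\widehat U)=e^{\lambda Z}\,\widehat{L^\varepsilon U}\,dt+d(\text{martingale}),\qquad L^\varepsilon=\varepsilon^{-2}L_0+\varepsilon^{-1}L_1+L_2 .\tag{4}$$
The covariations of $(x,[F])$, $(x,Z)$ and $(Z,[F])$ produce the terms $(\Gamma\nabla)\cdot\partial_x$, $\lambda\Gamma\Sigma^\top x\cdot\partial_x$ and $\lambda x\cdot\Sigma\nabla$, respectively. The martingale is a true one because its integrand has all moments.

On polynomials, $e^{s\mathcal L}$ is a finite sum. Define
$$\langle g\rangle=\int_0^1(e^{s\mathcal L}g)(s,0)\,ds,\qquad \mathcal Gg(\tau,x)=\int_\tau^1(e^{(s-\tau)\mathcal L}g)(s,x)\,ds-(1-\tau)\langle g\rangle .$$
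Direct calculation gives
$$L_0\mathcal Gg=\langle g\rangle-g,\qquad \mathcal Gg(1,x)=\mathcal Gg(0,0)=0 .\tag{5}$$
Also $\langle x\rangle=0$ and $\langle|\Sigma^\top x|^2\rangle=v$. So for $a\in\mathcal P$ we have $L_0a=L_1a=0$ and $\langle L_2a\rangle=Ha$.

Start from $a_0=1$ and $c_0=c_1=0$. For $k\ge1$ define
$$\boxed{\begin{aligned}c_{k+1}&=\mathcal G\big(L_1c_k+L_2(a_{k-1}+c_{k-1})\big),\\ a_k(t)&=\int_t^1\langle L_1c_{k+1}+L_2c_k\rangle_s\,ds,\qquad A_k=a_k(0).\end{aligned}}\tag{6}$$
By Lemma 1, $a_k\in\mathcal P$ and $c_k\in\mathcal P[\tau,x]$. Put $U_k=a_k+c_k$. For every $k\ge0$,
$$\langle L_1U_{k+1}+L_2U_k\rangle=Ha_k+\langle L_1c_{k+1}+L_2c_k\rangle=0 .$$
With the convention $U_{-1}=U_{-2}=0$, (5) now yields
$$L_0U_k+L_1U_{k-1}+L_2U_{k-2}=0,\qquad U_k(1,x)=U_k(0,0)=a_k\qquad(k\ge0).\tag{7}$$

Count total degree in $(\lambda,\mu,x)$. The operators $\nabla$ and $H$ raise it by at most 2. Hence $L_1$ raises it by at most 1 and $L_2$ by at most 4, while $\mathcal G$ and $\langle\cdot\rangle$ do not raise it. Induction gives $\deg a_k\le5k$, and $\deg c_k\le5k-6$ for $k\ge2$.

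Under $(\lambda,x)\mapsto(-\lambda,-x)$, the operator $L_1$ is odd, while $L_2$, $\mathcal G$ and $\langle\cdot\rangle$ are even. So $a_k$ and $c_k$ have parity $(-1)^k$.

### 3.2 The remainder

Take $U=\sum_{k=0}^{N+2}\varepsilon^kU_k$. By (7),
$$L^\varepsilon U=\varepsilon^{N+1}(L_1U_{N+2}+L_2U_{N+1})+\varepsilon^{N+2}L_2U_{N+2}.$$
The boundary conditions in (7) show that $\widehat U$ does not jump at grid points. Moreover
$$\widehat U_1=e^{\mu\cdot R},\qquad \widehat U_0=\sum_{k\le N+2}\varepsilon^kE_0[\mathcal E_0A_k].$$
Integrate (4) and take expectations. Since $x_t=O(1)$ and $|\mathcal E_t|\le1$,
$$\Big|Ee^{\mathrm iuZ^n+\mathrm i\rho\cdot R}-\sum_{k\le N}\varepsilon^kE\big[e^{-u^2V/2+\mathrm i\rho\cdot R}A_k(\mathrm iu,\mathrm i\rho)\big]\Big|\le C\varepsilon^{N+1}(1+|u|+|\rho|)^{5N+14}.\tag{8}$$

To deduce (1), let $\ell=\varepsilon^{-1/(\gamma+q+1)}$ and $f_1=f\chi(\cdot/\ell)$, where $\chi\in C_c^\infty$ equals 1 near the origin. The Fourier transform of $f_1$ is bounded by $C\|f\|_{M,\gamma}\,\varepsilon^{-1}(1+|u|+|\rho|)^{-M}$. Integrate it against (8) with $N+1$ in place of $N$. The integral converges because $M-(5N+19)=q+2$. The extra term $k=N+1$ is at most $C\|f\|_{M,\gamma}\varepsilon^{N+1}$, so (1) holds for $f_1$.

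The variables $Z^n$, $R$, $\sqrt V\zeta$ and the coefficients of $A_k$ have moments of all orders, bounded in $n$. So each term of (1) for $f-f_1$ is at most $C_K\|f\|_{M,\gamma}\ell^{-K}$, for every $K$. This proves Theorem 1. ∎

### 3.3 The first two corrections

For $a\in\mathcal P$,
$$\mathcal GL_2a=(1-\tau)\big\{\lambda x\cdot Qa+\tfrac12\lambda^2(|\Sigma^\top x|^2-\tau v)a\big\}.$$
The recursion gives
$$a_1(t)=\int_t^1(K_11)_s\,ds,\qquad A_2=\int_0^1(K_1a_1+K_21)_s\,ds,$$
where $K_1a=\langle L_1\mathcal GL_2a\rangle$ and $K_2a=\langle(L_1\mathcal GL_1+L_2)\mathcal GL_2a\rangle$. Odd powers of $x$ average to zero, so in every dimension
$$K_1=\frac\lambda2\,P\cdot Q+\frac{\lambda^3}6\operatorname{tr}(\kappa^\top\kappa^2).$$
For $d=m=1$ and $q=0$, this gives (3).

Let $d=m=1$. Below, products are compositions, and processes act by multiplication. We have
$$L_1\mathcal GL_2=(1-\tau)\{\lambda PQ+\lambda^2x(P\Sigma^2+\kappa Q)+\lambda^3\kappa\Sigma^2x^2\}.$$
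Gaussian moments then give
$$\langle L_1\mathcal GL_1\mathcal GL_2\rangle=\frac{\lambda^2}6P(P\Sigma^2+\kappa Q)+\frac{\lambda^4\kappa^4}{12},$$
$$\langle L_2\mathcal GL_2\rangle=\frac{\lambda^2}6\Gamma^2Q^2+\frac{\lambda^2}{12}(\Gamma^2H\Sigma^2-Hv)+\frac{\lambda^4\kappa^4}{24}.$$
Hence the $n^{-1}$ term is determined by
$$\boxed{K_2=\frac{\lambda^4\kappa^4}8+\frac{\lambda^2}6\big(P^2\Sigma^2+P\kappa Q+\Gamma^2Q^2\big)+\frac{\lambda^2}{12}\big(\Gamma^2H\Sigma^2-Hv\big).}$$

As a check, take $X=Y=W+\theta t$. Then $K_11=\lambda\theta^2/2+\lambda^3/6$ and $K_21=\lambda^2\theta^2/2+\lambda^4/8$, in agreement with the exact formula (14) below.

## 4. Proof of Theorem 2

We differentiate in the direction of the integrand of $Z^n$, as in Nourdin–Nualart [8], and localize as in [15]. We then interpolate between a weak error estimate and a regularity bound, in the spirit of [2]. Interpolation loses powers of $n$, but Theorem 1 supplies arbitrarily many.

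Let $\mathfrak H=L^2([0,1];\mathbb R^d)$, $w_t=\Sigma_t^\top x_t$ and $D_wF=\langle DF,w\rangle_{\mathfrak H}$.

**Lemma 4.** Under (S), $Z^n$ is bounded in $\mathbb D^\infty$ and $w$ is bounded in $\mathbb D^\infty(\mathfrak H)$. For every smooth field $F$,
$$D_wF=O(\varepsilon^{1/3}),\qquad D_wZ^n=V+O(\varepsilon^{1/3}).$$

*Proof.* The operator $\delta:\mathbb D^{k+1,p}(\mathfrak H)\to\mathbb D^{k,p}$ is continuous, and the norms of $\Gamma1_{[\eta(t),t]}$ are $O(\varepsilon)$. So $x_t$ is bounded in $\mathbb D^\infty$, uniformly in $t$ and $n$. The bounds on $w$ and on $Z^n=\delta(w)+\int_0^1x\cdot\Theta\,dt$ follow.

By Hölder continuity, $w_t=\kappa_{\eta(t)}\xi_t+O(\varepsilon)$. The integrals of $\kappa_\eta\xi1_{[a,b]}$ and of $|\kappa_\eta\xi|^2-v_\eta$ over successive grid cells are martingale differences of size $O(1/n)$. Burkholder's inequality gives, uniformly in $a,b$,
$$\int_a^bw_t\,dt=O(\varepsilon),\qquad\int_0^1|w_t|^2dt=V+O(\varepsilon).\tag{9}$$

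On each gap of $\mathbf t$, the map $r\mapsto D_rF(\mathbf t)$ is $\frac12$-Hölder in every $L^p$. Cut the gaps into $O(1/\ell)$ intervals of length at most $\ell$, and freeze $D_rF$ on each. By (9), $D_wF=O(\ell^{1/2}+\varepsilon/\ell)$. Choosing $\ell=\varepsilon^{2/3}$ proves the first estimate.

Since $w$ is adapted, stochastic Fubini gives, for the adapted integrands $\varphi$ used below,
$$D_w\int\varphi\cdot dW=\int\varphi\cdot w\,dt+\int(D_w\varphi)\cdot dW .$$
Consequently
$$D_wx_t=\varepsilon^{-1}\int_{\eta(t)}^t(D_w\Xi_s+\Gamma_sw_s)\,ds+\varepsilon^{-1}\int_{\eta(t)}^tD_w\Gamma_s\,dW_s=O(\varepsilon^{1/3}).$$
Thus $D_ww_t$ and $D_w(x_t\cdot\Theta_t)$ are $O(\varepsilon^{1/3})$. Applying the same identity to $Z^n$ gives $D_wZ^n=\int_0^1|w|^2dt+O(\varepsilon^{1/3})$. Now use (9). ∎

**Step 1: characteristic functions.** We claim that there are Schwartz functions $p_k$ such that, for every $N$ and some $M'=M'(N)$,
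$$\Big|Ee^{\mathrm i\omega\cdot\mathcal Z_n}-\sum_{k\le N}\varepsilon^k\hat p_k(\omega)\Big|\le C\varepsilon^{N+1}(1+|\omega|)^{M'}.\tag{10}$$

In cases 1 and 2 this is (8), once we check that its coefficients are Schwartz functions. The negative moments of $V$ make every $\mathbb D^{k,p}$ norm of $e^{-u^2V/2}$ decay faster than any power of $|u|$. Malliavin integration by parts with respect to $R$ gives rapid decay in $\rho$ as well. Derivatives in $(u,\rho)$ have the same form. Fourier inversion gives the stated formula for $p_k$ in case 1.

In case 3, $R=V^{-1/2}$ is smooth, because finite sums of $V^{-j/2}F$ with $F$ smooth form an admissible collection. Apply (1) to $f(z,r)=e^{\mathrm i\omega zr}$. At $(\sqrt V\zeta,V^{-1/2})$, each derivative of $f$ is $e^{\mathrm i\omega\zeta}$ times a polynomial in $(\omega,\zeta)$ with coefficients independent of $\zeta$. So $\hat p_k$ is a polynomial times $e^{-\omega^2/2}$. In cases 1 and 3, the parity of $p_k$ follows from that of $A_k$ and the symmetry of $\zeta$.

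**Step 2: localization.** Use the direction $w^0=w$ and, in case 2, also $w^b=DR^b$ for $1\le b\le q$. Let $\mathsf M_{ab}=\langle D\mathcal Z_n^a,w^b\rangle_{\mathfrak H}$. By Lemma 4,
$$\det\mathsf M=\Upsilon+O(\varepsilon^{1/3}),$$
where $\Upsilon$ is $V$, $V\det\gamma_R$ or $\sqrt V$ in the three cases. Both $\Upsilon$ and $1/\Upsilon$ lie in $\mathbb D^\infty$.

Put $\varrho_n=\det\mathsf M/\Upsilon$ and $\psi_n=\psi(\varrho_n)$, where $\psi\in C_c^\infty((0,\infty))$ takes values in $[0,1]$ and equals 1 near 1. Markov's inequality gives $\mathbb P(\psi_n\ne1)=O(\varepsilon^K)$ for all $K$. So $\nu_n(dy)=E[1-\psi_n;\mathcal Z_n\in dy]$ satisfies the stated bound.

Let $\mathcal B$ be the class of finite sums of sequences $\chi(\varrho_n)F_n$, with $\chi\in C_c^\infty((0,\infty))$ and $F_n$ bounded in $\mathbb D^\infty$. By Cramer's rule, $\mathcal B$ is stable under multiplication by entries of $\mathsf M^{-1}$. It is also stable under $G\mapsto\delta(Gw^b)=G\delta(w^b)-\langle DG,w^b\rangle$. For $G\in\mathcal B$, the chain rule and duality give
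$$E[\partial_af(\mathcal Z_n)G]=E\Big[f(\mathcal Z_n)\sum_b\delta\big(G(\mathsf M^{-1})_{ba}w^b\big)\Big].$$
Iterate this with $f(y)=e^{\mathrm i\omega\cdot y}$, starting from $\psi_n$ times a monomial in $\mathcal Z_n$. It follows that $\omega\mapsto E[\psi_ne^{\mathrm i\omega\cdot\mathcal Z_n}]$ is bounded in Schwartz space. Hence $E[\psi_n;\mathcal Z_n\in dy]=h_n(y)\,dy$ with $(h_n)$ bounded in Schwartz space.

**Step 3: interpolation.** Let $e_n=h_n-\sum_{k\le4N+3}\varepsilon^kp_k$. This sequence is bounded in Schwartz space. By (10) and the bound on $\nu_n$, we have $|\hat e_n(\omega)|\le C\varepsilon^{4N+4}(1+|\omega|)^{M'}$ for some $M'$. Therefore
$$\|e_n\|_2^2\le C\varepsilon^{4N+4}\int(1+|\omega|)^{M'}|\hat e_n(\omega)|\,d\omega\le C\varepsilon^{4N+4}.$$
The operator $\mathsf O=1+|y|^2-\Delta_y$ is symmetric, so for each $j$,
$$\|\mathsf O^je_n\|_2^2\le\|e_n\|_2\,\|\mathsf O^{2j}e_n\|_2\le C_j\varepsilon^{2N+2}.$$
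These norms generate the Schwartz topology. The terms with $N<k\le4N+3$ are themselves $O(\varepsilon^{N+1})$. This proves the expansion of $h_n$, and (2) follows. ∎

## 5. Proof of Theorem 3

### Part (i)

Put $g_j(y,z)=Ef^{(j)}(z+\sqrt y\zeta)$ for $j\le5$, so that $\partial_yg_j=\frac12g_{j+2}$ for $j\le3$. Write $s=\eta(t)$, $\bar g_j=g_j(V_s,Z_s)$ and $y_t=\Sigma_t^2x_t^2-v_t$.

**An exact identity.** Let $\lambda=\mathrm iu$ and $a_t=E_te^{\lambda^2V_t/2}$. The Clark–Ocone formula gives
$$da_t=-\tfrac12\lambda^2v_ta_t\,dt+\tfrac12\lambda^2E_t[e^{\lambda^2V_t/2}B_t]\,dW_t.$$
Applying Itô's formula to $e^{\lambda Z}a$ yields, for $f(z)=e^{\lambda z}$,
$$Ef(Z^n)-Eg_0(V,0)=\int_0^TE\big[x_t\Theta_tg_1+\tfrac12x_t\Sigma_tB_tg_3+\tfrac12y_tg_2\big]dt,\tag{11}$$
where each $g_j$ is evaluated at $(V_t,Z_t)$. Fourier inversion extends (11) to $C_c^\infty$, and bounded pointwise approximation of derivatives extends it to $C_b^5$. This is a variant of the heat-equation identity in [1]. We divide (11) by $\varepsilon$ and find the limit.

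**Averaging.** Let $\pi(\tau,\xi)$ be a polynomial and $\Psi\in L^p([0,T]\times\Omega)$ for some $p>1$. If $\pi$ does not depend on $\xi$, we also allow $p=1$. Then
$$\int_0^TE[\Psi_t\,\pi(\tau_t,\xi_t)\,\bar g_j]\,dt\to\int_0^1E\pi(\tau,\sqrt\tau\zeta)\,d\tau\int_0^TE[\Psi_tg_j(V,0)]\,dt.\tag{12}$$

To prove this, fix $t$. Let $E^n$ be conditional expectation given $\mathcal F_0$ and the increments of $W$ outside $[s,t]$. It converges strongly to the identity on $L^p$. Since $Z_s$ is tight and $g_j$ is bounded and continuous, we may replace $\Psi_t\bar g_j$ by $(E^n\Psi_t)\,g_j(E^nV_t,Z_s)$, which is independent of $\xi_t$. By the stable limit theorem quoted in §1.1, its expectation tends to
$$E[\Psi_tg_j(V_t,\sqrt{V-V_t}\,\zeta)]=E[\Psi_tg_j(V,0)].$$
Dominated convergence and periodic averaging in $\tau_t$ prove (12). In the applications below, factors evaluated at $s$ may be evaluated at $t$ instead, by their continuity in $L^p$.

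**Local expansions.** By (W1), $\sup_t|\Gamma_t|$ and $\sup_t|\Sigma_t|$ have all moments. Also $x_t=O(1)$, $Z_t-Z_s=O(\varepsilon)$ and $V_t-V_s=O(\varepsilon^2)$. By (W1) and (W2), uniformly in $t$ and in $L^2$,
$$\begin{aligned}x_t-\Gamma_s\xi_t&=\varepsilon\big(\Xi_s\tau_t+\tfrac12\hat\Gamma_s(\xi_t^2-\tau_t)\big)+o(\varepsilon),\\ \Sigma_t^2-\Sigma_s^2&=\varepsilon\hat\Sigma_s\xi_t+o(\varepsilon),\\ Z_t-Z_s&=\tfrac12\varepsilon\kappa_s(\xi_t^2-\tau_t)+o(\varepsilon).\end{aligned}$$
Here the integrals of $\check\Gamma$ and $\check\Sigma$ over a cell are $o(\varepsilon)$, by Cauchy–Schwarz and absolute continuity of the integral. The first two left sides are $O(\varepsilon)$ in $L^4$. By interpolation, the third expansion holds in every $L^p$. Hence, for $j\le3$,
$$g_j(V_t,Z_t)=\bar g_j+\tfrac12\varepsilon\kappa_s(\xi_t^2-\tau_t)\bar g_{j+1}+o(\varepsilon)\quad\text{in every }L^p.\tag{13}$$

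**The first two terms of (11).** Let $(G,j)$ be $(\Theta,1)$ or $(\frac12\Sigma B,3)$. In both cases $G\in L^2([0,T]\times\Omega)$. The correction in (13) contributes nothing in the limit, by (12) with the odd polynomial $\xi(\xi^2-\tau)$. Duality on $[s,t]$, with the $\mathcal F_s$-measurable variable $Z_s$ held fixed, gives
$$\frac1\varepsilon\int_0^TE[x_tG_t\bar g_j]\,dt=n\int_0^T\!\!\int_s^tE\big[(\Xi_rG_t+\Gamma_rD_rG_t)\bar g_j+\tfrac12\Gamma_rB_rG_t\bar g_{j+2}\big]dr\,dt .$$
By continuity of translations in $L^2([0,T]\times\Omega)$, we may replace $\Xi_r$ and $\Gamma_rB_r$ by their values at $t$. By (W3), Cauchy–Schwarz and continuity of $\Gamma$, we may replace $\Gamma_rD_rG_t$ by $\Gamma_tD^+G_t$, where $D^+(\Sigma B)=BD^+\Sigma+\Sigma D^+B$. Then (12) with $\pi=\tau$ gives the limit
$$\frac12\int_0^TE\big[(\Xi G+\Gamma D^+G)\,g_j(V,0)+\tfrac12\Gamma BG\,g_{j+2}(V,0)\big]dt .$$
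The two choices of $(G,j)$ give all terms of (3) except $\lambda^3\kappa^3/6$.

**The last term of (11).** In $L^1$,
$$y_t=v_s(2\xi_t^2-1)+\varepsilon\Big\{\hat\Sigma_s\Gamma_s^2\xi_t^3+\Sigma_s^2\Gamma_s\xi_t\big(2\Xi_s\tau_t+\hat\Gamma_s(\xi_t^2-\tau_t)\big)\Big\}+o(\varepsilon).$$
The expression in braces is odd in $\xi_t$, so it contributes nothing by (12).

In the product of the leading term with $\bar g_2$, split $2\xi^2-1=(2\tau-1)+2(\xi^2-\tau)$. The first part integrates to zero on each full cell. An incomplete last cell contributes $O(\varepsilon)$ after division by $\varepsilon$. For the second part, use $\xi_t^2-\tau_t=2\varepsilon^{-1}\int_s^t\xi_r\,dW_r$. Duality, Fubini and (12) give
$$\frac1\varepsilon\int_0^TE[v_s(\xi_t^2-\tau_t)\bar g_2]\,dt=\int_0^TE[(1-\tau_t)\xi_tv_sB_t\bar g_4]\,dt+o(1)\to0 .$$

There remains the correction in (13), which contributes
$$\frac14\int_0^TE\big[v_s\kappa_s(2\xi_t^2-1)(\xi_t^2-\tau_t)\bar g_3\big]dt .$$
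The polynomial has Gaussian mean $4\tau^2$. By (12), the limit is $\frac16\int_0^TE[\kappa_t^3g_3(V,0)]\,dt$. This proves (i).

### Part (ii)

Take $T=1$ and $X=Y=W+\int_0^\cdot\theta(t)\,dt$, with $\theta\in C[0,1]$ deterministic. Then (H1)–(H3) hold. Let $\Pi_n$ be the $L^2$ projection onto functions constant on grid cells. We have
$$Z^n=\frac{\sqrt n}2\Big(\sum_{j=1}^n(X_{j/n}-X_{(j-1)/n})^2-1\Big),$$
an affine function of a noncentral chi-square variable. For imaginary $\lambda$,
$$Ee^{\lambda Z^n}=e^{-\lambda/(2\varepsilon)}(1-\varepsilon\lambda)^{-n/2}\exp\frac{\varepsilon\lambda\|\Pi_n\theta\|_2^2}{2(1-\varepsilon\lambda)}.\tag{14}$$
Taking $\lambda=\mathrm i$ shows that the remainder for $f=\sin$ is
$$-\tfrac12e^{-1/4}\,\varepsilon\,\|\theta-\Pi_n\theta\|_2^2+O(\varepsilon^2).$$
Testing on $\sin(2\pi nt)$ shows that $I-\Pi_n:C[0,1]\to L^2$ has norm at least $2^{-1/2}$. By the uniform boundedness principle, some $\theta\in C[0,1]$ satisfies
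$$\limsup_n\frac{\|\theta-\Pi_n\theta\|_2^2}{b_n+\varepsilon}=\infty.$$
This proves (ii). ∎

**Scope.** Theorems 1 and 2 extend by scaling to any horizon $T$ with step $T/n$. With step $1/n$ and $nT\notin\mathbb N$, the $n^{-1}$ coefficient depends on the fractional part $\vartheta$ of $nT$: already for $X=Y=W$, the variance is $\frac12(T-\vartheta(1-\vartheta)/n)$. Random grids, as in [4], and singular coefficients, such as those of a call option hedged up to maturity, are not covered.

## References

1. E. Alòs, M. Fukasawa, The asymptotic expansion of the regular discretization error of Itô integrals, *Math. Finance* 31 (2021), 323–365. Hypothesis labels refer to the 2018 preprint, arXiv:1802.07448.
2. V. Bally, L. Caramellino, G. Poly, Regularization lemmas and convergence in total variation, *Electron. J. Probab.* 25 (2020).
3. A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
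4. M. Fukasawa, Discretization error of stochastic integrals, *Ann. Appl. Probab.* 21 (2011), 1436–1465.
5. M. Fukasawa, Martingale expansion for stochastic volatility, arXiv:2601.09324.
6. M. Gubinelli, Controlling rough paths, *J. Funct. Anal.* 216 (2004).
7. J. Jacod, P. Protter, Asymptotic error distributions for the Euler method for stochastic differential equations, *Ann. Probab.* 26 (1998).
8. I. Nourdin, D. Nualart, Central limit theorems for multiple Skorokhod integrals, *J. Theoret. Probab.* 23 (2010).
9. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
10. D. Nualart, N. Yoshida, Asymptotic expansion of Skorohod integrals, arXiv:1801.00120.
11. M. Podolskij, B. Veliyev, N. Yoshida, Edgeworth expansion for Euler approximation of continuous diffusion processes, arXiv:1811.07832.
12. M. Podolskij, N. Yoshida, Edgeworth expansion for functionals of continuous diffusion processes, arXiv:1309.2071.
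13. H. Rootzén, Limit distributions for the error in approximations of stochastic integrals, *Ann. Probab.* 8 (1980).
14. C. Tudor, N. Yoshida, High order asymptotic expansion for Wiener functionals, arXiv:1909.09019.
15. N. Yoshida, Martingale expansion in mixed normal limit, *Stochastic Process. Appl.* 123 (2013); arXiv:1210.3680.
16. N. Yoshida, Asymptotic expansion of a variation with anticipative weights, arXiv:2101.00089.
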